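\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the $C_2$-equivariant Mahowald theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Behrens and Wilson that $H\ul{\FF}_2$ is a Thom spectrum over $\Omega^\rho S^{\rho+1}$, using the zero section of a M\"obius band in place of norms and equivariant power operations.
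\end{abstract}

\maketitle

\section{Introduction}

Write $L$ for the M\"obius line bundle on the circle, and put $\mu = L - 1$. The Thom spectrum of $\mu$ is the Moore spectrum $M(2)$. Mahowald \cite{Mahowald} identified the Thom spectrum of its double loop extension $\td{\mu} : \Omega^2 S^3 \to BO$.

\begin{thm}[Mahowald]\label{thm:classical}
The spectrum $(\Omega^2 S^3)^{\td{\mu}}$ is equivalent to $H\FF_2$.
\end{thm}

Now let $C_2$ act trivially on $L$, and let $\rho = 1 + \sigma$, where $\sigma$ is the sign representation. Equivariant real $K$-theory is represented by a genuine $C_2$-spectrum $KO_{C_2}$ \cite{Atiyah}, so $\mu$ determines a map $S^{\rho+1} \to \Omega^\infty \Sigma^\rho KO_{C_2}$. Applying $\Omega^\rho$ produces an extension of $\mu$ to
$$ \td{\mu} : \Omega^\rho S^{\rho+1} \rightarrow B_{C_2}O \subset \Omega^\infty KO_{C_2}. $$
Our subject is the main result of \cite{BW}, in which $\ul{\FF}_2$ is the constant Mackey functor.

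\begin{thm}[Behrens--Wilson]\label{thm:main}
The $C_2$-spectrum $R = (\Omega^\rho S^{\rho+1})^{\td{\mu}}$ is equivalent to $H\ul{\FF}_2$.
\end{thm}

We will prove this by computing the fixed points of $R$ directly. There is a loop in $\Omega^\rho S^{\rho+1}$ over which $\td{\mu}$ is $\sigma \otimes \mu$, and the zero section of $\sigma \otimes L$ gives a class $u \in \pi^{C_2}_{1-\sigma} R$. The cofiber of $u$ and the cofiber of the Euler class $a \in \pi^{C_2}_{-\sigma} R$ both have Mahowald's spectrum as their fixed points. Since the degrees of $a$ and $u$ differ by one, the two long exact sequences determine $\pi^{C_2}_* R$ by induction.

\subsection*{Earlier work}

The proof in \cite{BW} computes the $RO(C_2)$-graded homology of $\Omega^\rho S^{\rho+1}$ with norms and equivariant Dyer--Lashof operations, and compares it with the equivariant dual Steenrod algebra of \cite{HuKriz}. Hahn and Wilson \cite{HW}, who treat all cyclic $p$-groups, instead assume Theorem~\ref{thm:classical} and analyze an equivariant Thom class on geometric fixed points. Levy \cite{Levy} simplified and extended their argument, and his proof is the closest to ours. He identifies the $E_1$-algebra $R^{\Phi C_2}$ using the $E_\rho$-structure on $R$, the compatibility of Thom spectra with norms, and the geometric fixed points of a norm. He then compares it with $H\ul{\FF}_2^{\Phi C_2}$ along a map of $E_\rho$-algebras.

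We take from \cite[\S 4]{BW} the decomposition of the fixed points of $\Omega^\rho S^{\rho+1}$, which is reproved below. We take from \cite{HW, Levy} the idea of applying Mahowald's theorem a second time, to a factor of these fixed points. What we add is the geometric construction of $u$ and the recognition principle of Lemma~\ref{lem:recognition}. With these, the proof needs no $E_\rho$-algebras, no norms and no equivariant Thom class, and it uses nothing about $H\ul{\FF}_2$ beyond its definition.

We do not assume Theorem~\ref{thm:classical} either: Section~\ref{sec:classical} proves it for arbitrary $H$-maps. That section is a characteristic class computation of a classical kind (compare \cite{Priddy, CMT}), and no novelty is claimed for it.

\subsection*{Conventions}

All $C_2$-spectra are genuine. We write $E^e$, $E^{C_2}$ and $E^{\Phi C_2}$ for the underlying spectrum, the fixed points and the geometric fixed points of $E$. We abbreviate $H\FF_2$ to $H$ and $H\ul{\FF}_2$ to $\HH$. The only homology and cohomology we use is nonequivariant, with coefficients in $\FF_2$.

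\section{Equivariant preliminaries}

\subsection*{Thom spectra}

We recall the formal properties of Thom spectra \cite[Chs.~IX, X]{LMS}. If $\xi = E - V$, for a $C_2$-vector bundle $E$ over $Y$ and a representation $V$, then $Y^\xi$ is the desuspension $\Sigma^{-V}\Th(E)$ of the Thom space. The general case is a colimit of these. The construction is natural and takes external sums to smash products, so $Y^\xi$ has a unital multiplication when $\xi$ is an $H$-map.

Over $Y^{C_2}$ there is a splitting $\xi = \xi^+ + \sigma \otimes \xi^-$, additive in $\xi$, with $C_2$ acting trivially on $\xi^\pm$. Since $\Th(E)^{C_2} = \Th(E^+)$, there is an equivalence
\begin{equation}\label{eq:geometric}
(Y^\xi)^{\Phi C_2} \simeq (Y^{C_2})^{\xi^+},
\end{equation}
which is natural and compatible with products.

For a nonequivariant $\xi : Y \to BO$ with $Y$ connected, the spectrum $Y^\xi$ is connective, and we identify $H_* Y^\xi$ with $H_* Y$ by the Thom isomorphism. If $\xi$ is an $H$-map, this identification and the Thom class $U : Y^\xi \to H$ are multiplicative. If in addition $w_1(\xi) \neq 0$, then the unit of $Y^\xi$ factors through $(S^1)^\mu = M(2)$, and hence
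\begin{equation}\label{eq:torsion}
2 \cdot \pi_* Y^\xi = 0.
\end{equation}
We use this together with the following form of the Whitehead theorem: \emph{a mod $2$ homology isomorphism between connective spectra whose homotopy groups are killed by $4$ is an equivalence}. Indeed, a lowest nonzero homotopy group $\pi$ of the cofiber would satisfy both $\pi/2 = 0$ and $16\pi = 0$.

\subsection*{The transfer}

A based equivariant map $S^\sigma \to Y$ is the same thing as a path in $Y^e$ from a fixed point to the base point. Evaluation at $0$ is therefore a fibration $(\Omega^\sigma Y)^{C_2} \to Y^{C_2}$ with fiber $\Omega Y^e$. Looping it, we get a natural fiber sequence of loop maps
\begin{equation}\label{eq:fiber}
\Omega^2 Y^e \xrightarrow{\ t\ } (\Omega^\rho Y)^{C_2} \xrightarrow{\ p\ } \Omega (Y^{C_2}).
\end{equation}
The map $t$ is induced by the Pontryagin--Thom collapse $S^\rho \to {C_2}_+ \wedge S^2$. For $Y = \Omega^\infty \Sigma^\rho KO_{C_2}$, its effect on $\pi_1$ is thus the transfer $\td{KO}(S^1) \to \td{KO}_{C_2}(S^1)$. The transfer in $K$-theory is induction of bundles, so
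\begin{equation}\label{eq:transfer}
\tr(\mu) = \rho \otimes \mu = \mu + \sigma \otimes \mu.
\end{equation}

\subsection*{A recognition lemma}

\begin{lem}\label{lem:recognition}
Let $E$ be a $C_2$-spectrum with $E^{\Phi C_2}$ bounded below, let $1 \in \pi_0^{C_2} E$ be a class, and let $u : \Sigma^{1-\sigma} E \to E$ be a map with cofiber $E/u$. Assume that
\begin{enumerate}
\item $u$ is an equivalence on underlying spectra, and
\item $E^e$ and $(E/u)^{\Phi C_2}$ are both equivalent to $H$, and $1$ has nonzero image in $\pi_0$ of each.
\end{enumerate}
Then $E \simeq \HH$.
\end{lem}

\begin{proof}
Put $P = (\Sigma^{-\sigma} E)^{C_2}$. The sequence ${C_2}_+ \to S^0 \xrightarrow{a} S^\sigma$ and the map $u$ give cofiber sequences
$$ P \xrightarrow{\ a\ } E^{C_2} \xrightarrow{\res} E^e, \qquad\quad \Sigma P \xrightarrow{\ u\ } E^{C_2} \longrightarrow (E/u)^{C_2}. $$
By (1), $(E/u)^e$ is contractible, so $(E/u)^{C_2} \simeq (E/u)^{\Phi C_2}$. By (2), each sequence therefore ends in $H$, and its second map is onto on homotopy groups. For every $n$ we obtain short exact sequences
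\begin{gather*}
0 \to \pi_n P \to \pi_n E^{C_2} \to \pi_n H \to 0, \\
0 \to \pi_{n-1} P \to \pi_n E^{C_2} \to \pi_n H \to 0.
\end{gather*}
If $\pi_{n-1} P = 0$, the second shows that $\pi_n E^{C_2}$ has the same finite order as $\pi_n H$, and the first then gives $\pi_n P = 0$. The cofiber sequence $E^e_{hC_2} \to E^{C_2} \to E^{\Phi C_2}$ shows that $E^{C_2}$, and hence $P$, is bounded below. By induction $P$ is contractible.

So $\res : E^{C_2} \to E^e \simeq H$ is an equivalence. The homotopy Mackey functors of $E$ thus vanish outside degree $0$. In degree $0$ both groups are $\FF_2$ and restriction is an isomorphism, and the transfer is zero because $\res \circ \tr = 2$. This is the definition of $\HH$.
\end{proof}

\section{Thom spectra over $\Omega^2 S^3$}\label{sec:classical}

We need two classical computations. The first \cite[Part III, \S\S 1, 3]{CLM} is
$$ H_* \Omega^2 S^3 = \FF_2[x_1, x_2, \ldots], \qquad |x_i| = 2^i - 1, $$
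where the $x_i$ are primitive and the Bockstein is given by $\beta x_{i+1} = x_i^2$. The second \cite{Milnor} is that $H_* H$ is also polynomial on one generator in each degree $2^i - 1$, for $i \geq 1$. The Steenrod algebra has a primitive $q_i$ in that degree, which raises one-dimensional classes to the power $2^i$.

\begin{prop}\label{prop:classical}
If $\xi : \Omega^2 S^3 \to BO$ is an $H$-map with $w_1(\xi) \neq 0$, then the Thom class $U : (\Omega^2 S^3)^\xi \to H$ is an equivalence.
\end{prop}

\begin{proof}
Write $w_k = w_k(\xi)$ and $n = 2^i - 1$. Being primitive, $x_{i+1}$ pairs to zero with products of positive-dimensional classes. The Wu formula $\Sq^1 w_{2n} = w_{2n+1} + w_1 w_{2n}$ and the Whitney sum formula therefore give
$$ \pair{w_{2n+1}}{x_{i+1}} = \pair{\Sq^1 w_{2n}}{x_{i+1}} = \pair{w_{2n}}{x_i^2} = \pair{w_n}{x_i}^2. $$
As $\pair{w_1}{x_1} = 1$, it follows that $\pair{w_n}{x_i} = 1$ for all $i$.

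By the splitting principle, $q_i U = s_n U$, where $s_n$ is the $n$th power sum of the Stiefel--Whitney roots. Since $n$ is odd, Newton's identity says that $s_n \equiv w_n$ modulo products. Hence
$$ \pair{q_i}{U_* x_i} = \pair{s_n}{x_i} = \pair{w_n}{x_i} = 1, $$
and $U_* x_i$ is indecomposable in $H_* H$. The ring map $U_*$ thus carries polynomial generators to polynomial generators, and is an isomorphism. By (\ref{eq:torsion}) and the Whitehead theorem, $U$ is an equivalence.
\end{proof}

In particular, Theorem~\ref{thm:classical} holds.

\section{Fixed points of $\Omega^\rho S^{\rho+1}$}

Let $F = (\Omega^\rho S^{\rho+1})^{C_2}$. For $Y = S^{\rho+1}$, the sequence (\ref{eq:fiber}) reads
$$ \Omega^2 S^3 \xrightarrow{\ t\ } F \xrightarrow{\ p\ } \Omega S^2, $$
so $F$ is connected.

\begin{prop}\label{prop:loop}
The bundle $t^* \td{\mu}^+$ has $w_1 \neq 0$, and there is a loop $\gamma : S^1 \to F$ such that
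\begin{enumerate}
\item $\gamma^* \td{\mu} = \sigma \otimes \mu$, and
\item right multiplication by $[\gamma] \in H_1 F$ is injective on $H_* F$, and $t_*$ maps $H_* \Omega^2 S^3$ isomorphically onto its cokernel.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\iota \in \pi_1 F$ be adjoint to the identity of $S^{\rho+1}$, and let $\tau \in \pi_1 F$ be the image under $t$ of a generator of $\pi_1 \Omega^2 S^3$. The definition of $\td{\mu}$, the naturality of $t$, and (\ref{eq:transfer}) give
$$ \iota^* \td{\mu} = \mu, \qquad \tau^* \td{\mu} = \mu + \sigma \otimes \mu. $$
Thus $\tau^* \td{\mu}^+ = \mu$, which proves the first claim, and $\gamma = \tau - \iota$ satisfies (1).

Extend $\gamma$ to a loop map $j : \Omega S^2 \to F$. We have $p_* \gamma = -p_* \iota$, which generates $\pi_1 \Omega S^2$, so the loop map $pj$ is an equivalence. By the homotopy exact sequence of $p$, the product
$$ t \cdot j : \Omega^2 S^3 \times \Omega S^2 \to F $$
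is an equivalence. Since $H_* \Omega S^2$ is polynomial on its class of degree one, the map
$$ H_* \Omega^2 S^3 \otimes \FF_2[y] \to H_* F, \qquad x \otimes y^k \mapsto t_*(x) [\gamma]^k $$
is bijective. This proves (2).
\end{proof}

\section{The equivariant Mahowald theorem}

Because $\td{\mu}$ is a loop map, $R$ has a unital multiplication. By Proposition~\ref{prop:classical} and (\ref{eq:geometric}),
$$ R^e \simeq H \qquad \text{and} \qquad R^{\Phi C_2} \simeq F^{\td{\mu}^+}. $$
Let $s : S^1 \to \Sigma^\infty S^1_+$ be a stable map, with trivial action, which carries the fundamental class. Let $z : S^1_+ \to \Th(\sigma \otimes L)$ be the zero section. Using Proposition~\ref{prop:loop}(1), define $u \in \pi^{C_2}_{1-\sigma} R$ to be the composite
$$ S^{1-\sigma} \xrightarrow{\ s\ } \Sigma^{-\sigma} S^1_+ \xrightarrow{\ z\ } \Sigma^{-\sigma} \Th(\sigma \otimes L) = (S^1)^{\sigma \otimes \mu} \xrightarrow{\ \gamma\ } R. $$

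\begin{lem}\label{lem:u}
The class underlying $u$ is $1 \in \pi_0 R^e$. The class $u^{\Phi C_2} \in \pi_1 R^{\Phi C_2}$ has Hurewicz image $[\gamma] \in H_1 F$.
\end{lem}

\begin{proof}
Nonequivariantly, the zero section pulls the Thom class of $L$ back to $w_1(L)$. So the equivalence $U : R^e \to H$ sends $u$ to $\pair{w_1(L)}{[S^1]} = 1$.

The fixed points of $\Th(\sigma \otimes L)$ are the zero section and the base point, so $z$ is the identity of $S^1_+$ on fixed points. Thus $u^{\Phi C_2}$ is $s$ followed by the map of Thom spectra $\Sigma^\infty S^1_+ \to F^{\td{\mu}^+}$ covering $\gamma$. The second claim follows from the naturality of the Thom isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:recognition} to $R$, its unit, and right multiplication by $u$. We know that $R^{\Phi C_2}$ is connective and that $R^e \simeq H$, with $\pi_0$ generated by the unit. Multiplication by $u$ is an underlying equivalence by Lemma~\ref{lem:u}. Only $(R/u)^{\Phi C_2}$ remains to be identified.

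On geometric fixed points, multiplication by $u$ induces right multiplication by $[\gamma]$ on $H_* F$, again by Lemma~\ref{lem:u}. So Proposition~\ref{prop:loop}(2) says that the unit-preserving composite
$$ (\Omega^2 S^3)^{t^* \td{\mu}^+} \xrightarrow{\ t\ } R^{\Phi C_2} \longrightarrow (R/u)^{\Phi C_2} $$
is an isomorphism on homology. Its source is $H$, by Proposition~\ref{prop:classical}, since $t^* \td{\mu}^+$ is an $H$-map with $w_1 \neq 0$. By (\ref{eq:torsion}), $\pi_* R^{\Phi C_2}$ is killed by $2$, so the homotopy groups of the connective spectrum $(R/u)^{\Phi C_2}$ are killed by $4$. The composite is therefore an equivalence, and Lemma~\ref{lem:recognition} gives $R \simeq \HH$.
\end{proof}

\begin{rmk}
The unit generates all the homotopy groups of $R^e$ and $R^{C_2}$, so every unit-preserving map $R \to \HH$ is an equivalence. This applies to the Thom class of \cite{BW} and to the map of $E_\rho$-algebras in \cite{Levy}.
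\end{rmk}

\begin{thebibliography}{CMT81}

\bibitem[Ati68]{Atiyah}
M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford Ser. (2) \textbf{19} (1968), 113--140.

\bibitem[BW18]{BW}
M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5003--5012.

\bibitem[CLM76]{CLM}
F.~R. Cohen, T.~J. Lada, and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math., vol. 533, Springer, 1976.

\bibitem[CMT81]{CMT}
F.~R. Cohen, J.~P. May, and L.~R. Taylor, \emph{$K(\ZZ,0)$ and $K(\ZZ_2,0)$ as Thom spectra}, Illinois J. Math. \textbf{25} (1981), 99--106.

\bibitem[HK01]{HuKriz}
P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001), 317--399.

\bibitem[HW20]{HW}
J.~Hahn and D.~Wilson, \emph{Eilenberg--Mac\,Lane spectra as equivariant Thom spectra}, Geom. Topol. \textbf{24} (2020), 2709--2748.

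\bibitem[Lev21]{Levy}
I.~Levy, \emph{Eilenberg Mac Lane spectra as $p$-cyclonic Thom spectra}, arXiv:2103.04457.

\bibitem[LMS86]{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math., vol. 1213, Springer, 1986.

\bibitem[Mah77]{Mahowald}
M.~Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology \textbf{16} (1977), 249--256.

\bibitem[Mil58]{Milnor}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958), 150--171.

\bibitem[Pri78]{Priddy}
S.~Priddy, \emph{$K(\ZZ/2)$ as a Thom spectrum}, Proc. Amer. Math. Soc. \textbf{70} (1978), 207--208.

\end{thebibliography}

\end{document}
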